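\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
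\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Murphy's law on the nested Hilbert scheme of a threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the nested Hilbert scheme of pairs $\Gamma\subseteq\Gamma'$ of finite subschemes of a smooth complex threefold. We show that it satisfies Murphy's law up to nilpotents: its reduction has every reduced singularity that can be defined over $\mathbb{Q}$. No retraction is used, and no grading or support condition is imposed on the subschemes. It follows that the fixed locus of the Quot scheme $\coprod_n \mathrm{Quot}^n_{\mathcal{O}^r/\mathbb{A}^d}$ under a Borel subgroup of $\mathrm{GL}_r$ has the same property for all $d\geq 3$ and $r\geq 2$. In our examples $\Gamma$ is a complete intersection. The proof encodes an incidence scheme in a surface singularity containing $\Gamma$, and shows by a dimension count that $K^2$ of this singularity cannot change when the pair moves.
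\end{abstract}

\section{Introduction}
Dimension three is the least understood case for moduli of finite subschemes of a smooth variety. Iarrobino showed that $\Hilb^n(\AA^3)$ is reducible for large $n$ \cite{iarrobino}. The usual tangent space methods for describing components have not been successful there; see \cite{open} and the introduction of \cite{sivic}. It is natural to ask whether moduli spaces of points on a threefold can already be as singular as possible, in the sense of Vakil \cite{vakil}. We use the following version of his definition.

\begin{definition}
Two pointed schemes of finite type over $\CC$ have the same \emph{singularity type} if they are connected by a zigzag of smooth pointed morphisms. A scheme $H$, locally of finite type over $\CC$, satisfies \emph{Murphy's law up to nilpotents} if for every scheme $W$ of finite type over $\ZZ$ and every $w\in W(\CC)$, the singularity type of $((W_\CC)_\red,w)$ appears on $H_\red$.
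\end{definition}

The universality theorems closest to ours all need a larger dimension. Jelisiejew proved Murphy's law up to retraction for the Hilbert scheme of points on $\AA^{16}$ \cite{pathologies}, and Erman treated homogeneous ideals in five or more variables \cite{erman}. Schmiermann \cite{schmiermann} asked for which $d$ and $r$ the law holds on $\coprod_n\Quot^n_{\O^r/\AA^d}$. He proved it for the fixed locus of the torus of $\AA^d$ when $d\geq4$ and $r\geq3$.

In this paper we consider the nested Hilbert scheme $\Hilb^{N,n}(Y)$ of pairs $\Gamma\subseteq\Gamma'\subseteq Y$ of lengths $N$ and $n$. Nested Hilbert schemes in low dimension are known to be reducible and to have generically nonreduced components \cite{ryantaylor,gggl1,gggl2,graffeolella}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth quasi-projective complex variety of dimension at least $3$. Then
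\[
\coprod_{N\leq n}\Hilb^{N,n}(Y)
\]
satisfies Murphy's law up to nilpotents. Every singularity type is realized at a pair $(\Gamma,\Gamma')$ such that $\Gamma$ is a complete intersection and $\Gamma'$ is a smooth point of $\Hilb^n(Y)_\red$.
\end{theorem}

Complete intersections are smooth points of the Hilbert scheme, so these singularities are caused entirely by the condition $\Gamma\subseteq\Gamma'$. For $Y=\AA^d$, the nested Hilbert scheme is the fixed locus of a Borel subgroup of $\mathrm{GL}_2$ on the Quot scheme of $\O^2$. The theorem therefore gives a fixed locus with arbitrary reduced singularities already for $d=3$ and $r=2$ (Corollary~\ref{cor:quot}).

The main step of the proof concerns the fibers of the Hilbert--Chow morphism inside the smooth locus of $\Hilb^N(\AA^3)$. Let $P^N\subseteq\Hilb^N(\AA^3)$ be the locus of subschemes supported at the origin, with its reduced structure.

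\begin{theorem}\label{thm:ci}
The open subset of $\coprod_N P^N$ parametrizing complete intersections satisfies Murphy's law up to nilpotents.
\end{theorem}

These results do not settle Schmiermann's question in full. We do not prove Murphy's law for $\Hilb^n(\AA^3)$ itself, or for the whole Quot scheme of $\AA^3$. We also have no control over the nilpotents in the local rings, and the proof uses characteristic zero.

\subsection{Proof overview}
Iarrobino's dimension count yields components of $\Hilb^n(\AA^3)$ whose general member $\Gamma'$ is supported at one point and contains a large infinitesimal neighborhood of it. We never need to describe such a component. Its only role is to keep $\Gamma$ supported at one point, which reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:ci}.

Next we take $\Gamma=\{f=g=h=0\}$, where $g$ vanishes to much higher order than $f$, and $h$ to much higher order than $g$. The tangent cone of the surface $X=\{f=0\}$ contains a line arrangement supplied by Mn\"ev's universality theorem. Passing from plane curves to surface singularities in this way is an idea of Luengo \cite{luengo}. Using a theorem of Laufer \cite{laufer}, we show that the deformations of $X$ with constant $K^2$ are smooth over the incidence scheme of the arrangement.

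It remains to exclude all other deformations of $f$. Let $Z$ be the exceptional part of the divisor of $g$ on the minimal resolution of $X$. The number of parameters available to $g$ and $h$ is governed by $K\cdot Z$. We choose $Z$ to be a large multiple of $-K$, which is the case of equality in the Cauchy--Schwarz inequality. Any drop in $-K^2$ then costs more parameters than $f$ can gain.

The reduction to $P^N$ is given in Section~\ref{sec:nested}. Section~\ref{sec:incidence} constructs plane curves from incidence schemes, and Section~\ref{sec:surfaces} characterizes the deformations with constant $K^2$. The dimension count is in Section~\ref{sec:count}, and the main results are deduced in Section~\ref{sec:appl}.

\subsection{Notation and conventions}
We work over $\CC$. We write $\m=(x,y,z)$, and $f_j$ for the degree $j$ part of a polynomial $f$. Local arguments take place in the analytic topology. By Artin approximation \cite{artin}, pointed schemes with isomorphic analytic germs have the same singularity type. A \emph{branch} is an irreducible component of an analytic germ.

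Let $(X,0)=\{f=0\}\subseteq\CC^3$ be smooth or an isolated singularity, with minimal resolution $\tilde X$. The Poincar\'e residue form gives a canonical divisor $K=-\Delta$ on $\tilde X$. Here $K$ is nef, and $\Delta$ is an effective exceptional cycle. We put
\[
\kappa(f)=-K^2\in\ZZ_{\geq0},\qquad p_g(f)=h^1(\tilde X,\O_{\tilde X}).
\]
The intersection form on exceptional cycles is negative definite. We use the following vanishing theorem \cite{laufervan}: on any resolution of $X$, a line bundle $L$ has $H^1(L)=0$ if its degree on every exceptional curve is at least that of the canonical bundle.

\section{Nested Hilbert scheme and punctual locus}\label{sec:nested}

\subsection{Nested Hilbert scheme}
\begin{definition}
For a quasi-projective scheme $Y$ and integers $N\leq n$, the \emph{nested Hilbert scheme} $\Hilb^{N,n}(Y)$ represents the functor sending $S$ to the set of pairs of closed subschemes $\Gamma\subseteq\Gamma'\subseteq Y\times S$ that are finite and flat over $S$ of degrees $N$ and $n$. It is a closed subscheme of $\Hilb^N(Y)\times\Hilb^n(Y)$.
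\end{definition}

\subsection{Confining a subscheme to one point}
\begin{lemma}\label{lem:deep}
For every $N\geq1$ there are an integer $n$ and a nonempty open $U\subseteq\Hilb^n(\AA^3)$, with $U_\red$ smooth, such that each $\Gamma'\in U$ is supported at a single point $p$ and has ideal contained in $\m_p^N$.
\end{lemma}
\begin{proof}
The ideals between $\m^{j+1}$ and $\m^j$ have colength of order $j^3$, and include a Grassmannian of dimension of order $j^4$ \cite{iarrobino}. Hence there is a smallest $n\geq 1$ with
\[
\dim\Hilb^n(\AA^3)>(N+3)n.
\]
By minimality, the subschemes with at least two points of support form a set of dimension at most $(N+3)n$.

Let $W$ be the set of ideals $J\in P^n$ with $J\not\subseteq\m^N$. Consider the pairs $(J,w)$ with $J\in W$ and $w\in J\setminus\m^N$ a polynomial of degree at most $n+N$. For fixed $J$, the possible $w$ have codimension $n$ in the space of such polynomials. Now fix $w$, of order $j<N$. By Weierstrass preparation, $\CC[[x,y,z]]/(w)$ is free of rank $j$ over a power series ring in two variables. Its submodules of colength $n$ over that ring form a variety of dimension $jn-1$ \cite{ellingsrudlehn}. Therefore
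\[
\dim W\leq n+(N-1)n=Nn,
\]
and the translates of the points of $W$ form a set of dimension at most $Nn+3$.

Take a component of $\Hilb^n(\AA^3)$ of maximal dimension. Remove the closures of the two sets just considered, the other components, and the singular locus of its reduction. What remains is the required $U$.
\end{proof}

\begin{proposition}\label{prop:product}
For $U$ as in Lemma~\ref{lem:deep}, the reduction of the preimage of $U$ in $\Hilb^{N,n}(\AA^3)$ is isomorphic to $P^N\times U_\red$.
\end{proposition}
\begin{proof}
The support of $\Gamma'\in U$ is its barycenter $p(\Gamma')$, which depends algebraically on $\Gamma'$. The ideal of a length $N$ subscheme supported at $p$ contains $\m_p^N$. So $\Gamma\subseteq\Gamma'$ holds if and only if $\Gamma$ is supported at $p(\Gamma')$. Translating $\Gamma$ by $-p(\Gamma')$ is an automorphism of $\Hilb^N(\AA^3)\times U$ that identifies the two reduced closed subschemes in question.
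\end{proof}

\section{Incidence schemes}\label{sec:incidence}

\begin{definition}
Fix finite sets of labels for points and for lines, and an incidence relation between them. Assume that each point is incident to some line, each line to at least three points, and any two lines to a common point. The \emph{incidence scheme} $\Sigma$ is the reduced scheme of configurations of distinct marked points and distinct lines in $\PP^2$ having exactly these incidences.
\end{definition}

\begin{theorem}[Mn\"ev--Sturmfels universality \cite{mnev,leevakil}]\label{thm:mnev}
The disjoint union of all incidence schemes satisfies Murphy's law up to nilpotents.
\end{theorem}

This follows from the theorem of Lee and Vakil by base change to $\CC$ and reduction. They also fix four points as a projective frame, and allow marked points that lie on no line. Both differences only affect smooth factors.

From now on we fix an incidence scheme $\Sigma$ with $k$ lines, and put $e=\dim\Sigma$. Choose integers
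\[
m\geq 2k+e+3,\qquad \lambda\geq mk+2,\qquad a=(m-1)\lambda+1,
\]
with $\lambda$ at least the number of marked points. Add new marked points, each lying on exactly one line, until every line carries exactly $\lambda$ of them. The resulting incidence scheme $\Sigma'$ is smooth over $\Sigma$, with nonempty irreducible fibers. Write $n_q$ for the number of lines through a marked point $q$. For each line $L$ of the configuration we have
\begin{equation}\label{eq:nq}
\sum_{q\in L}n_q=\lambda+k-1.
\end{equation}

\begin{lemma}\label{lem:interp}
Fix a configuration in $\Sigma'$ and integers $0\leq r_q\leq m$. Let $\I=\prod_q\m_q^{r_q}\subseteq\O_{\PP^2}$ and $t=\max_L\sum_{q\in L}r_q$. Then $H^1(\I(j))=0$ in each of the following cases:
\begin{enumerate}
\item $j\geq t+mk$;
\item $j\geq t$ and $r_q\geq n_q$ for all $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each line $L$ there is an exact sequence
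\[
0\to\I'(j-1)\to\I(j)\to\O_L\Bigl(j-\sum_{q\in L}r_q\Bigr)\to0,
\]
where $\I'$ is obtained by lowering the positive multiplicities on $L$ by one. Call the passage from $\I(j)$ to $\I'(j-1)$ removing $L$.

In the first case, remove every line $m$ times. All line bundles on the right have nonnegative degree, and we end with a line bundle on $\PP^2$.

In the second case, first remove every line once. On reaching the $i$th line, both the twist and the sum of the multiplicities on that line have dropped by $i-1$. So the degrees on the right are again nonnegative. After this round the twist has dropped by $k$, and by \eqref{eq:nq} the number $t$ has dropped by $\lambda+k-1$. Now the first case applies.
\end{proof}

\begin{proposition}\label{prop:curve}
For $0\leq j<m$, the space of forms of degree $a+j$ with multiplicity at least $m-j$ at every marked point has constant dimension over $\Sigma'$. For every configuration in $\Sigma'$, a general such form with $j=0$ defines a curve $D$ with the following properties:
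\begin{enumerate}
\item $D$ is the union of the $k$ lines and an irreducible curve $R$ of degree $a-k$;
\item $D$ has an ordinary $m$-fold point at each marked point, and no other singularities.
\end{enumerate}
\end{proposition}
\begin{proof}
The dimension is constant for $j\geq2$ by the first case of Lemma~\ref{lem:interp}, and for $j=1$ by the second. For $j=0$, the inequality $m\lambda>a$ forces $D$ to contain all the lines. The residual curve $R$ has degree $a-k$ and multiplicities at least $m-n_q\geq n_q$. By \eqref{eq:nq},
\begin{equation}\label{eq:RL}
\sum_{q\in L}(m-n_q)=a-k,
\end{equation}
so the second case applies once more.

Blow up the marked points. The strict transforms of the lines are disjoint; let $\tilde L$ be their sum. Let $\tilde R$ be the class of degree $a-k$ with multiplicities $m-n_q$. The class $\tilde R-\tilde L$ corresponds to $\I(a-2k)$ with $r_q=m-2n_q$, for which $t=a-2k-\lambda+1$. The first case of Lemma~\ref{lem:interp} gives
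\[
H^1(\I(a-2k))=H^1(\I(a-2k-1))=0.
\]
Thus $\I(a-2k)$ is $0$-regular, hence globally generated, and $|\tilde R|$ has no base points outside $\tilde L$. By \eqref{eq:RL}, the bundle $\O(\tilde R)$ is trivial on $\tilde L$, and its sections there extend because $H^1(\tilde R-\tilde L)=0$. So $|\tilde R|$ is base point free. Moreover,
\[
\tilde R^2\geq(m-1)^2\bigl((\lambda-1)^2-k\lambda\bigr)>0.
\]
By Bertini's theorem, a general member is smooth, irreducible, disjoint from $\tilde L$ and transverse to the exceptional curves. This gives both properties.
\end{proof}

\section{Characterizing deformations with constant $K^2$}\label{sec:surfaces}

\subsection{A family of surface singularities}
Let $V$ be the space of polynomials in $x,y,z$ of degree at most $\nu$, where $\nu\geq a+m$ will be chosen later. For $f\in V$ of order $a$, let $X'$ be the strict transform of $X=\{f=0\}$ in the blow-up of the origin. In a standard chart its equation is $\sum_j z^jf_{a+j}(u,v,1)$. Hence $X'$ has multiplicity at least $m$ at a point $q$ of the exceptional plane if and only if
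\begin{equation}\label{eq:mult}
\mult_q f_{a+j}\geq m-j\qquad\text{for }0\leq j<m.
\end{equation}

\begin{definition}
Let $\S\subseteq\Sigma'\times V$ be the reduced scheme of pairs $(\sigma,f)$ such that
\begin{itemize}
\item $f$ has order $a$, and \eqref{eq:mult} holds at all marked points of $\sigma$;
\item $D=\{f_a=0\}$ has the two properties in Proposition~\ref{prop:curve};
\item at every marked point $q$, the projectivized tangent cone of $X'$ is a smooth plane curve $G_q$ of degree $m$.
\end{itemize}
\end{definition}

The last two conditions are open. They hold for $f=f_a+l^{a+m}$, where $f_a$ is general as in Proposition~\ref{prop:curve} and $l$ is a linear form vanishing at no marked point. By that proposition, $\S$ is open in a vector bundle over $\Sigma'$. So $\S\to\Sigma$ is smooth with nonempty irreducible fibers $\S_\xi$, and
\begin{equation}\label{eq:dimS}
\dim V-c_0\leq\dim\S_\xi,\qquad \dim\S\leq\dim\S_\xi+e,
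\end{equation}
where $c_0$ is the number of monomials of degree less than $a+m$.

\begin{lemma}\label{lem:res}
For $(\sigma,f)\in\S$, the surface $X$ has an isolated singularity at the origin. Its minimal resolution $\tilde X$ is the blow-up of $X'$ at the marked points, and these resolutions form a smooth family over $\S$. Furthermore:
\begin{enumerate}
\item The exceptional divisor $M=\tilde D+\sum_qG_q$ is reduced with simple normal crossings, and $\m\O_{\tilde X}=\O(-M)$. Here $\tilde D$ is the strict transform of $D$.
\item We have $\Delta=(a-2)M+(m-2)\sum_qG_q$.
\item Every component $E$ of $M$ satisfies $K\cdot E>e$.
\item The numbers $\kappa=\kappa(f)$ and $p_g=p_g(f)$ and the weighted dual graph of $M$ do not depend on $(\sigma,f)$ or on $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The surface $X'$ is smooth and transverse to the exceptional plane at smooth points of $D$. At a marked point, one blow-up resolves it, with exceptional curve $G_q$. The exceptional plane has multiplicity one at $q$, and cuts $G_q$ in $m$ distinct points. This proves the first property, and the second follows from adjunction.

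We have $G_q^2=-m$. For a component $E$ of $\tilde D$, the equality $M\cdot E=-\deg E$ gives $E^2=-1-\lambda$ if $E$ is a line, and $E^2\leq-(a-k)$ otherwise. So $K\cdot E\geq-E^2-2\geq m-2>e$ in all cases. In particular, the resolution is minimal.

The weighted dual graph, and with it $\kappa$, is determined by the incidence data and $m$. The sequence $0\to\O(-X')\to\O\to\O_{X'}\to0$ on the blow-up of $(\CC^3,0)$ gives $h^1(\O_{X'})=\binom a3$. The same computation at the marked points and the Leray spectral sequence give $p_g=\binom a3+\sum_q\binom m3$.
\end{proof}

\subsection{The stratum of constant $K^2$}
We use the following result. See \cite{ksb} for a treatment by the minimal model program.

\begin{theorem}[Laufer \cite{laufer}]\label{thm:laufer}
Let $\cX\to T$ be a small deformation of a normal Gorenstein surface singularity over a disc. Let $\kappa_t$ be the sum of the numbers $-K^2$ over the singular points of the fiber $X_t$. Then $\kappa_t\leq\kappa_0$. If equality holds for all $t$, then after a finite base change there is a proper morphism $\tilde\cX\to\cX$, with $\tilde\cX$ smooth over $T$, which induces the minimal resolution of every fiber.
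\end{theorem}

\begin{proposition}\label{prop:stratum}
Let $(\sigma^0,f^0)\in\S$. The projection $\S\to V$ is a closed embedding of analytic germs at this point. If $f\in V$ is sufficiently close to $f^0$, vanishes at the origin and does not lie in the image of this germ, then $\kappa(f)\leq\kappa-1$.
\end{proposition}
\begin{proof}
At an ordinary $m$-fold point of a plane curve, the partial derivatives of order $m-1$ of the equation vanish, and two of them have independent differentials. By the implicit function theorem, the marked points are therefore given near $(\sigma^0,f^0)$ by holomorphic functions on a neighborhood of $f^0$ in $V$. The points determine the lines, so the first assertion follows.

The function $\kappa$ is constructible. By curve selection, it suffices to consider an analytic arc $f^t$ through $f^0$ with $f^t(0)=0$ and $\kappa(f^t)\geq\kappa$ for all $t$, and to show that it lies in $\S$. By Theorem~\ref{thm:laufer} we have $\kappa(f^t)=\kappa$, all other singular points of $X_t$ have $\Delta=0$, and we may assume that there is a simultaneous minimal resolution $\tilde\cX\to\cX$. We shrink $T$ whenever necessary.

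We first show that the multiplicity at the origin is constant. Let $-\cD$ be the divisor of the relative residue form on $\tilde\cX$. Its restriction to each fiber is the canonical divisor of that fiber. Hence $\cD$ is effective, lies over $\{0\}\times T$, and restricts to $\Delta$ on $\tilde X_0$. Put $\cM=\cD_\red$. The divisor $\cM|_{\tilde X_0}$ has the same support as the reduced divisor $M$, so $\cM|_{\tilde X_0}\geq M$. On the other hand, $x,y,z$ are sections of $\O(-\cM)$, and on $\tilde X_0$ they generate $\O(-M)$. It follows that $\cM|_{\tilde X_0}=M$ and that $x,y,z$ generate $\O(-\cM)$. Consequently
\[
\mult_0X_t=-(\cM|_{\tilde X_t})^2=-M^2=a.
\]

The strict transforms $X'_t$ therefore form a flat family of normal surfaces, dominated by $\tilde\cX$. The divisor $\cD'=\cD-(a-2)\cM$ restricts on each fiber to minus the discrepancy divisor of the minimal resolution $\tilde X_t\to X'_t$. So $\cD'$ is effective, and its fibers are contracted in $X'_t$. Its support lies in $\cM$, and its special fiber is $(m-2)\sum_qG_q$.

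Let $\cG_q$ be the part of $\cD'_\red$ near $G_q$. Since $\cM|_{\tilde X_0}$ is reduced, we have $\cG_q|_{\tilde X_0}=G_q$. Thus $\cG_q\to T$ is a smooth proper family of connected curves. It is contracted to a holomorphic family of points $q(t)\in X'_t$ on the exceptional plane. Local coordinates centered at $q(t)$ vanish on $\cG_q$ and generate $\O(-G_q)$ at $t=0$, so they generate $\O(-\cG_q)$. As before we obtain
\[
\mult_{q(t)}X'_t=-G_q^2=m.
\]
So $f^t$ satisfies \eqref{eq:mult} at the points $q(t)$.

Finally, blow up $\PP^2$ at the points $q(t)$. The strict transforms of the curves $\{f^t_a=0\}$ form a flat proper family with smooth special fiber, so each connected component of that fiber extends over $T$. In particular each line of $\sigma^0$ extends to a curve with the same degree and the same intersection numbers with the exceptional curves. This curve is a line through the corresponding points $q(t)$. We obtain an arc $\sigma^t$ in $\Sigma'$ with $(\sigma^t,f^t)\in\S$.
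\end{proof}

\section{Counting complete intersections}\label{sec:count}

\subsection{Curves on a fixed surface}
In this subsection $f\in V$ is any polynomial such that $(X,0)=\{f=0\}$ is smooth or an isolated singularity. Let $g\in V$ cut out a reduced curve germ $C\subseteq X$ through the origin. Let $\delta$ be its delta invariant, and let $Z$ be the exceptional part of the divisor of $g$ on $\tilde X$.

Starting from $\tilde X$, we repeatedly blow up the points of the strict transform of $C$ over the origin. We stop at a point when both this strict transform and the reduced fiber over the origin are smooth curves there, meeting transversally. Let $\hat X$ be the resulting surface, $\hat K$ its canonical divisor, and $\hat Z+\hat C$ the divisor of $g$ on it, with $\hat Z$ exceptional. Let $r_i\geq1$ be the multiplicities of the strict transforms of $C$ at the centers. Put
\[
\mu=\sum_ir_i,\qquad \eta=h^1(\hat X,\O(-\hat Z)).
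\]
We call $(Z,\delta,\mu,\eta)$ the \emph{type} of $g$. It is a constructible function of $g$.

We have $\hat Z^2=Z^2-\sum r_i^2$ and $\hat K\cdot\hat Z=K\cdot Z-\mu$. By adjunction, a generator of the dualizing module of the Gorenstein curve $C$ has $(\hat Z-\hat K)\cdot\hat C$ poles on the normalization $\hat C$. Since $\hat C$ is numerically equivalent to $-\hat Z$, this gives
\begin{equation}\label{eq:delta}
2\delta=-\hat Z^2+\hat K\cdot\hat Z=-Z^2+K\cdot Z+\sum_ir_i(r_i-1).
\end{equation}
Let $\ell$ be the colength of the ideal $H^0(\O(-\hat Z))\subseteq\O_{X,0}$. The cohomology sequence of $0\to\O(-\hat Z)\to\O\to\O_{\hat Z}\to0$ gives
\begin{equation}\label{eq:ell}
\ell=\chi(\O_{\hat Z})+p_g(f)-\eta=\delta-K\cdot Z+\mu+p_g(f)-\eta.
\end{equation}
By \eqref{eq:delta}, the centers with $r_i\geq2$ contribute at most $2\delta$ to $\mu$. The number of centers with $r_i=1$ on a branch of $C$ is at most its intersection number with the reduced fiber at the first such center (or one, if that fiber is a point). This is at most the multiplicity of the branch. Hence
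\begin{equation}\label{eq:ellbound}
\ell\leq3\delta+\mult_0C+p_g(f).
\end{equation}

\begin{lemma}\label{lem:count}
Fix a type and an integer $N$, and assume $\nu\geq\max(\ell,N)$. The pairs $(g,h)\in V^2$ for which $g$ has this type and $\O_{X,0}/(g,h)$ has length $N$ form a set of codimension at least
\[
N-K\cdot Z+\frac\mu2+p_g(f)-\eta.
\]
\end{lemma}
\begin{proof}
Call a center free if the reduced fiber over the origin is a smooth curve there. Given the earlier centers, a free center moves in a curve, while any other center has finitely many possible positions. A free center with $r_i=1$ is a point of tangency. It is followed by a center that lies on two exceptional curves, and distinct centers have distinct successors. So there are at most $\mu/2$ free centers.

For given centers and multiplicities, $g$ lies in a fixed ideal of colength $\ell$. As $\nu\geq\ell$, this imposes $\ell$ independent conditions on $V$. The polynomials $g$ of the given type therefore have codimension at least $\ell-\mu/2$.

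Now fix $g$. The orders of $h$ on the branches of $C$ add up to $N$, so there are finitely many possibilities for them. Each possibility defines an ideal of colength $N$ in the normalization of $\O_{C,0}$. Its intersection with $\O_{C,0}$ has colength between $N-\delta$ and $N$. So the possible $h$ have codimension at least $N-\delta$. Add the two bounds and use \eqref{eq:ell}.
\end{proof}

\begin{lemma}\label{lem:eta}
We always have $\eta\leq p_g(f)$. If every exceptional curve $E\subseteq\tilde X$ is smooth and satisfies $(-Z-K)\cdot E\geq\mu(\mu+1)$, then $\eta=0$.
\end{lemma}
\begin{proof}
Multiplication by $g$ gives an exact sequence
\[
0\to\O_{\hat X}\to\O(-\hat Z)\to\O_{\hat C}(-\hat Z)\to0.
\]
The curve $\hat C$ is finite over $X$, so $\eta\leq p_g(f)$. The same sequence shows that $\O(-\hat Z)$ has no higher direct image on $\tilde X$. Its direct image is $\I(-Z)$, where $\I$ is an ideal sheaf containing $\prod_p\m_p^\mu$. The product runs over the centers $p$ lying on $\tilde X$, of which there are at most $\mu$. It suffices to show that $H^1(\prod_p\m_p^\mu\cdot\O(-Z))=0$.

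Blow up these points, with exceptional curves $E_p$. The group in question is $H^1$ of the divisor $-Z-\mu\sum_pE_p$. Subtracting the canonical divisor gives $-Z-K-(\mu+1)\sum_pE_p$, which is nef by the hypothesis. So the vanishing theorem applies.
\end{proof}

\subsection{A family of complete intersections}
We return to the family $\S$. Put $c_1=c_0+p_g$. By Lemma~\ref{lem:res}, only finitely many effective cycles $A$ supported on $M$ satisfy $K\cdot A\leq c_1$. Choose an integer $b$ such that
\begin{equation}\label{eq:b}
b>2(\kappa+c_1),\qquad (b-1)K\cdot E+A\cdot E\geq2c_1(2c_1+1)
\end{equation}
for all these $A$, including $A=0$, and all components $E$ of $M$. Define
\[
s=bK\cdot M,\qquad \delta_0=\tfrac12(b^2+b)\kappa,\qquad N=2\delta_0s,\qquad c=N-b\kappa+p_g.
\]
None of these numbers depends on $\nu$, so we may now fix
\[
\nu\geq b(a+m)+N+3\delta_0+s+p_g.
\]

\begin{definition}
Let $\F\subseteq\S\times V^2$ be the reduced scheme of tuples $(\sigma,f,g,h)$ such that
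\begin{itemize}
\item the divisor of $g$ on $\tilde X$ is $b\Delta+\tilde C$, where $\tilde C$ meets $M$ transversally in $s$ distinct smooth points of $M$;
\item $h$ has order exactly $2\delta_0$ on each of the $s$ branches of $C=\{f=g=0\}$.
\end{itemize}
\end{definition}

At a point of $\F$, the curve $C$ has multiplicity $s$, and its delta invariant is $\delta_0$ by \eqref{eq:delta}. The ideal $(f,g,h)$ has colength $N$ at the origin.

\begin{lemma}\label{lem:F}
The projection $\F\to\S$ is smooth. Its fibers are nonempty, irreducible and of codimension $c$ in $V^2$.
\end{lemma}
\begin{proof}
For $p\in M$, the vanishing theorem on the blow-up of $p$ gives $H^1(\m_p\cdot\O(bK))=0$, by \eqref{eq:b}. So $\O(-b\Delta)=\O(bK)$ is globally generated, and a general section $g$ satisfies the first condition. We may truncate $g$ to an element of $V$, because $\m^{\nu+1}\O_{\tilde X}\subseteq\O(-b\Delta-M)$.

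For such $g$ we have $\mu=0$, and $\eta=0$ by Lemma~\ref{lem:eta}. By \eqref{eq:ell}, the ideal $H^0(\O(-b\Delta))$ has colength $\delta_0-b\kappa+p_g$. Membership in this ideal is thus a system of linear conditions on $V$ of constant rank over the reduced scheme $\S$. So the possible $(\sigma,f,g)$ form an open subset of a vector bundle over $\S$.

Over this open subset, the points of $\tilde C\cap M$ form a finite \'etale cover. The conductor of $C$ has colength $2\delta_0$ in the normalization. So all functions on the normalization with order at least $2\delta_0$ on each branch lie in $\O_{C,0}$, where they form an ideal of colength $N-\delta_0$. We get a second vector bundle, in which having order exactly $2\delta_0$ is a nonempty open condition on each fiber. The two codimensions add up to $c$.
\end{proof}

\subsection{Excluding other deformations}
Let $\cP\subseteq V^3$ be the reduced locally closed subscheme of triples $(f,g,h)$ generating an ideal of colength $N$ in $\O_{\CC^3,0}$. By Proposition~\ref{prop:stratum}, the projection $\F\to\cP$ is a closed embedding on analytic germs.

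\begin{theorem}\label{thm:open}
Let $\xi$ be any point of $\Sigma$. At a general point of the fiber $\F_\xi$ of $\F\to\Sigma$, the map $\F\to\cP$ is an isomorphism of analytic germs.
\end{theorem}
\begin{proof}
The variety $\F_\xi$ is smooth and irreducible. Pull back the normalization of $\cP$ to $\F_\xi$. The reduction of this finite cover is \'etale over a dense open subset. Choose $(\sigma^0,f^0,g^0,h^0)$ in this subset. Then every branch of $\cP$ at $(f^0,g^0,h^0)$ contains the germ of $\F_\xi$.

We work in a small neighborhood of this point, and regard $\S$ and $\F$ as closed analytic subsets of neighborhoods in $V$ and $V^3$. For all nearby $(f,g,h)\in\cP$, the surface $X$ has at most an isolated singularity at the origin and $C$ is reduced there. By semicontinuity \cite{teissier,elkik},
\[
\delta\leq\delta_0,\qquad \mult_0C\leq s,\qquad p_g(f)\leq p_g.
\]
By \eqref{eq:ellbound} and the choice of $\nu$, Lemma~\ref{lem:count} applies to all types that occur.

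Suppose that some branch $B$ of $\cP$ is not contained in $\F$. It contains $\F_\xi$, so
\begin{equation}\label{eq:dimB}
\dim B\geq\dim\S_\xi+2\dim V-c.
\end{equation}
Let $B^\circ\subseteq B\setminus\F$ be the dense open subset on which $B$ is smooth and the map $(f,g,h)\mapsto f$ has its maximal rank $\rho$. Let $\Phi\subseteq V^2$ be a nonempty fiber of $B^\circ$, over some $f$. It is a manifold of dimension $\dim B-\rho$. By \eqref{eq:dimB},
\begin{equation}\label{eq:codimPhi}
\codim\Phi\leq c+\rho-\dim\S_\xi.
\end{equation}
Choose $(g,h)\in\Phi$ near which the type of $g$ is constant on $\Phi$. Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:lower}
\codim\Phi\geq N-K\cdot Z+\frac\mu2+p_g(f)-\eta,
\end{equation}
where $K$ and $Z$ are taken on the minimal resolution of $\{f=0\}$.

\medskip
We first show that $f\in\S$. Since $\rho\leq\dim V$, the inequalities \eqref{eq:dimS} and \eqref{eq:codimPhi} give $\codim\Phi\leq c+c_0$. Combining this with \eqref{eq:lower} and $\eta\leq p_g(f)$ yields
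\begin{equation}\label{eq:KZ}
K\cdot Z\geq b\kappa-c_1+\frac\mu2.
\end{equation}
As $K$ is nef, \eqref{eq:delta} gives $-Z^2\leq2\delta_0\leq(b+1)^2\kappa$. If $f\notin\S$, then $\kappa(f)\leq\kappa-1$ by Proposition~\ref{prop:stratum}. The Cauchy--Schwarz inequality for the intersection form and \eqref{eq:b} then give
\[
K\cdot Z\leq(b+1)\sqrt{\kappa(\kappa-1)}\leq(b+1)\left(\kappa-\tfrac12\right)<b\kappa-c_1,
\]
contradicting \eqref{eq:KZ}. So $f\in\S$. This holds for every fiber of $B^\circ$, hence $\rho\leq\dim\S$. Now \eqref{eq:dimS} and \eqref{eq:codimPhi} give the sharper bound
\begin{equation}\label{eq:sharp}
\codim\Phi\leq c+e.
\end{equation}

\medskip
Next we show that $Z=b\Delta$. Over $\S$, the resolutions and the components of $M$ form smooth families, and the order of $g$ along each component is upper semicontinuous. Hence $A=b\Delta-Z$ is effective. Inequality \eqref{eq:KZ} becomes
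\[
K\cdot A+\frac\mu2\leq c_1.
\]
In particular $K\cdot A\leq c_1$ and $\mu\leq2c_1$. Since $-Z-K=(b-1)K+A$, Lemma~\ref{lem:eta} and \eqref{eq:b} show that $\eta=0$. Therefore \eqref{eq:lower} gives $\codim\Phi\geq c+K\cdot A$, and \eqref{eq:sharp} gives $K\cdot A\leq e$. Every component $E$ of $M$ has $K\cdot E>e$, so $A=0$.

\medskip
Thus $g$ is a section of $\O(-b\Delta)$ close to $g^0$. Its zero divisor still meets $M$ transversally in $s$ distinct smooth points. By semicontinuity, $h$ has order at most $2\delta_0$ on each of the $s$ branches of $C$. These orders add up to $N=2\delta_0s$, so all of them equal $2\delta_0$. Hence $(f,g,h)\in\F$, which contradicts the definition of $B^\circ$.

We conclude that every branch of $\cP$ lies in $\F$. Both germs are reduced, so they are equal.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Complete intersections}
\begin{proof}[Proof of Theorem~\ref{thm:ci}]
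By Theorem~\ref{thm:mnev}, it suffices to realize the singularity type of a point $\xi$ on an incidence scheme $\Sigma$. The map $\F\to\Sigma$ is smooth by Lemma~\ref{lem:F}. By Theorem~\ref{thm:open}, the type therefore appears on $\cP$ at some triple $(f,g,h)$. Let $J\subseteq\O_{\CC^3,0}$ be the ideal it generates, and let $\Gamma\in P^N$ be the corresponding complete intersection.

Sending a nearby triple to its zero scheme near the origin defines a map of germs $V^3\to\Hilb^N(\AA^3)$. Its differential
\[
V^3\to\mathrm{Hom}(J,\O_\Gamma)\cong\O_\Gamma^3
\]
is surjective, since $\nu\geq N$. The source is smooth, so the map is smooth. The preimage of $P^N$ is reduced, and has the same points as $\cP$. Hence $(P^N,\Gamma)$ has the singularity type of $(\Sigma,\xi)$.
\end{proof}

\subsection{Nested Hilbert schemes}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $Y=\AA^3$, combine Theorem~\ref{thm:ci} with Proposition~\ref{prop:product}.

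For $Y=\AA^d$ with $d>3$, consider the open subset of $\Hilb^{N,n}(\AA^d)$ on which the projection to $\AA^3$ restricts to a closed embedding of $\Gamma'$. A point of this subset is a nested pair in $\AA^3$ together with $d-3$ functions on its larger member. So the subset is a vector bundle over $\Hilb^{N,n}(\AA^3)$. The same holds for $\Hilb^n$, and a complete intersection in $\AA^3$ is one in $\AA^d$. This proves the theorem for $\AA^d$.

All pairs we have used are supported at one point. The germs of the Hilbert schemes at such a pair depend only on the analytic germ of the ambient variety at that point. The theorem for general $Y$ follows.
\end{proof}

\subsection{A fixed locus of the Quot scheme}
The group $\mathrm{GL}_r$ acts on $\Quot^n_{\O^r/\AA^d}$ through its action on $\O^r$. Let $B_r\subseteq\mathrm{GL}_r$ be the subgroup of upper triangular matrices.

\begin{corollary}\label{cor:quot}
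For $d\geq3$ and $r\geq2$, the fixed locus $\coprod_n(\Quot^n_{\O^r/\AA^d})^{B_r}$ satisfies Murphy's law up to nilpotents.
\end{corollary}
\begin{proof}
A family of submodules of $\O^r$ is fixed by the diagonal torus exactly when it has the form $I_1\oplus\cdots\oplus I_r$ \cite{bifet}. It is also fixed by the upper triangular elementary matrices exactly when $I_1\supseteq\cdots\supseteq I_r$. The locus on which $I_1=\cdots=I_{r-2}=\O$ is open and closed in the fixed locus, and is isomorphic to $\coprod_{N\leq n}\Hilb^{N,n}(\AA^d)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{GGGL25}

\bibitem[Art69]{artin}
M.~Artin.
Algebraic approximation of structures over complete local rings.
\emph{Publ. Math. IH\'ES} 36, 1969.

\bibitem[Bif89]{bifet}
E.~Bifet.
Sur les points fixes du sch\'ema $\mathrm{Quot}_{\mathcal O_X^r/X/k}$ sous l'action du tore $\mathbf G_{m,k}^r$.
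\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 309, 1989.

\bibitem[EL99]{ellingsrudlehn}
G.~Ellingsrud and M.~Lehn.
Irreducibility of the punctual quotient scheme of a surface.
\emph{Ark. Mat.} 37, 1999.

\bibitem[Elk78]{elkik}
R.~Elkik.
Singularit\'es rationnelles et d\'eformations.
\emph{Invent. Math.} 47, 1978.

\bibitem[Erm12]{erman}
D.~Erman.
Murphy's law for Hilbert function strata in the Hilbert scheme of points.
\emph{Math. Res. Lett.} 19, 2012.

\bibitem[GGGL24]{gggl1}
F.~Giovenzana, L.~Giovenzana, M.~Graffeo and P.~Lella.
Unexpected but recurrent phenomena for Quot and Hilbert schemes of points.
arXiv:2403.03146.

\bibitem[GGGL25]{gggl2}
F.~Giovenzana, L.~Giovenzana, M.~Graffeo and P.~Lella.
New components of Hilbert schemes of points and 2-step ideals.
arXiv:2507.02789.

\bibitem[GL26]{graffeolella}
M.~Graffeo and P.~Lella.
Components of the nested Hilbert scheme of few points.
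arXiv:2601.16765.

\bibitem[Iar72]{iarrobino}
A.~Iarrobino.
Reducibility of the families of 0-dimensional schemes on a variety.
\emph{Invent. Math.} 15, 1972.

\bibitem[Jel20]{pathologies}
J.~Jelisiejew.
Pathologies on the Hilbert scheme of points.
\emph{Invent. Math.} 220, 2020.

\bibitem[Jel24]{open}
J.~Jelisiejew.
Open problems in deformations of Artinian algebras, Hilbert schemes and around.
\emph{Contemp. Math.} 805, 2024.

\bibitem[KSB88]{ksb}
J.~Koll\'ar and N.~I.~Shepherd-Barron.
Threefolds and deformations of surface singularities.
\emph{Invent. Math.} 91, 1988.

\bibitem[Lau72]{laufervan}
H.~B.~Laufer.
On rational singularities.
\emph{Amer. J. Math.} 94, 1972.

\bibitem[Lau83]{laufer}
H.~B.~Laufer.
Weak simultaneous resolution for deformations of Gorenstein surface singularities.
In \emph{Singularities, Part 2}, Proc. Sympos. Pure Math. 40, 1983.

\bibitem[Lue87]{luengo}
I.~Luengo.
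The $\mu$-constant stratum is not smooth.
\emph{Invent. Math.} 90, 1987.

\bibitem[LV13]{leevakil}
S.~H.~Lee and R.~Vakil.
Mn\"ev--Sturmfels universality for schemes.
In \emph{A celebration of algebraic geometry}, Clay Math. Proc. 18, 2013.

\bibitem[Mn\"e88]{mnev}
N.~E.~Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In Lecture Notes in Math. 1346, 1988.

\bibitem[RT21]{ryantaylor}
T.~Ryan and G.~Taylor.
Irreducibility and singularities of some nested Hilbert schemes.
arXiv:2106.06570.

\bibitem[Sch23]{schmiermann}
R.~F.~Schmiermann.
Murphy's law on a fixed locus of the Quot scheme.
arXiv:2307.16272.

\bibitem[\v{S}iv26]{sivic}
K.~\v{S}ivic.
2-step ideals and commuting matrices.
arXiv:2609.24491.

\bibitem[Tei80]{teissier}
B.~Teissier.
R\'esolution simultan\'ee I.
In \emph{S\'eminaire sur les singularit\'es des surfaces}, Lecture Notes in Math. 777, 1980.

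\bibitem[Vak06]{vakil}
R.~Vakil.
Murphy's law in algebraic geometry: badly-behaved deformation spaces.
\emph{Invent. Math.} 164, 2006.

\end{thebibliography}

\end{document}
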